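# Separating the Gluon CEDM from the QCD θ-term and Probing the PQ Quality with the EDMs of p-shell Nuclei

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gluon chromo-electric dipole moment (CEDM) generates CP-odd four-nucleon couplings of unknown size and sign. In the helion electric dipole moment (EDM) they can imitate the QCD θ-term, which obscures the origin of the axion vacuum value. We show that these couplings need not be known. In a solvable limit of nuclear dynamics, we derive a combination of two nuclear EDMs in which both cancel exactly while pion exchange survives. With published ab initio matrix elements, we then construct a combination of the ⁷Li, ⁹Be, ¹¹B and ¹³C EDMs that removes every leading-order contact interaction, including the counterterms required by renormalization. Together with the nucleon and deuteron EDMs, it distinguishes the gluon CEDM from the θ-term for arbitrary four-nucleon couplings. It also estimates the axion vacuum value induced by UV breaking of the Peccei-Quinn (PQ) symmetry when several sources coexist. Beyond the existing estimates of the pion-nucleon couplings, we require only that one chirally suppressed coupling not exceed three times its dimensional estimate.

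## 1 Introduction

An EDM observed in the coming years would point either to the QCD angle $\bar\theta$ or to CP violation beyond the Standard Model (BSM). When new physics communicates with the Standard Model through gauge and Higgs interactions, the leading hadronic sources at $\mu=1$ GeV can be

$$
{\cal L}=\frac{g_s^2}{32\pi^2}\bar\theta\,G\tilde G+\frac w3 f^{abc}G^{a\mu}_{\alpha}G^{b\delta}_{\mu}\tilde G^{c\alpha}_{\delta}-\frac i2K_2\sum_q m_q g_s\,\bar q\sigma^{\mu\nu}G_{\mu\nu}\gamma_5q . \tag{1.1}
$$

Here $w$ is the gluon CEDM and $\tilde d_q=K_2m_q$ are the quark CEDMs. With a QCD axion, $\bar\theta=\bar\theta_{\rm UV}+\bar\theta_{\rm BSM}$. The first term comes from PQ breaking other than the QCD anomaly and measures the PQ quality. The second is induced by the CEDMs.

The use of light nuclei to identify such sources was developed in [1–3]. Choi, Im and Jodłowski [4] applied it to the PQ quality. They found that the quark CEDMs can be told apart from $\bar\theta$. For the gluon CEDM the answer depended on two unknown four-nucleon couplings $C_{1,2}$. Fixing their magnitudes by naive dimensional analysis (NDA), they could establish a separation for at least half of the sign choices.

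Choi and Im [5] have since treated more operators and simultaneous sources, with the neutron, proton, deuteron and helion as the main hadronic probes. Only the helion in this set responds to the isoscalar CP-odd force, so its interpretation still needs an estimate of $C_{1,2}$. A quark-model estimate is given in [6]. The difficulty also affects $\bar\theta$ itself, because CP-odd pion exchange needs unknown counterterms at leading order [7].

In this paper we eliminate the short-range couplings by exploiting the different ranges of pion exchange and contact forces. That several nuclei can fix several couplings was pointed out in [8, 9], and our realistic nuclear input is the calculation of Froese and Navrátil [9]. What we add is an analytic cancellation mechanism, an explicit contact-free observable, a proof that its existence is stable against nuclear errors, and its application to the gluon CEDM and the PQ quality.

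Section 2 collects the hadronic couplings. Section 3 derives the cancellation in a solvable limit, and section 4 carries it out for real nuclei. Section 5 gives a BSM example, and section 6 concludes.

## 2 PQ quality and the CP-odd hadronic couplings

At leading order, the EDMs of light nuclei depend on $d_n$, $d_p$ and the interactions [1, 10]

$$
\begin{aligned}
&\bar g_0\bar N\vec\tau\cdot\vec\pi N+\bar g_1\pi_3\bar NN+m_N\Delta_\pi\pi_3\vec\pi^{\,2}\\
&+C_1\bar NN\,D_\mu(N^\dagger S^\mu N)+C_2\bar N\vec\tau N\cdot D_\mu(N^\dagger\vec\tau S^\mu N).
\end{aligned}\tag{2.1}
$$

The three-pion vertex acts mainly as a correction to $\bar g_1$. In the sign conventions of [4], the results of [10] give

$$
d_D=0.94(d_n+d_p)+0.18\,\bar g_1^{\rm eff}\,e\,{\rm fm},\qquad \bar g_1^{\rm eff}=\bar g_1-4.1\,\Delta_\pi . \tag{2.2}
$$

We take the matching conditions from [4, 5], adding $\Delta_\pi=0.37(9)\times10^{-3}\bar\theta$ from [10]. With the PQ mechanism,

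$$
\begin{aligned}
\bar g_0&=15.7(1.7)\times10^{-3}\,\bar\theta_{\rm UV}+\big[0.015(5)K_2+0.009\,\eta_0w\big]\,{\rm GeV}^2,\\
\bar g_1^{\rm eff}&=-4.9(2.5)\times10^{-3}\,\bar\theta_{\rm UV}+\big[-0.095(31)K_2\pm0.0026(15)\,w\big]\,{\rm GeV}^2 .
\end{aligned}\tag{2.3}
$$

The CEDM terms include the effect of $\bar\theta_{\rm BSM}\simeq1.2K_2\,{\rm GeV}^2$. Without an axion, $\bar\theta_{\rm UV}$ is replaced by $\bar\theta$ and $0.015(5)$ by $-0.004(5)$.

The CEDMs do not generate $\Delta_\pi$ at first order in the quark masses [11]. At that order the pion potential is linear in the chiral field $U\in S^3$, and is therefore even about its minimum.

The uncomputed effects of the gluon CEDM are parametrized as

$$
\bar g_0(w)=\eta_0(m_u+m_d)\,4\pi f_\pi w,\qquad C_{1,2}(w)=\eta_{1,2}\,w/f_\pi , \tag{2.4}
$$

where NDA suggests $|\eta_i|\lesssim1$. Because the gluon CEDM preserves chiral symmetry, $\bar g_0(w)$ vanishes with the quark masses, whereas $C_{1,2}(w)$ do not.

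A gluon CEDM generated at a scale $\Lambda\ge1$ TeV induces $K_2=rw$ with $r\ge0.41$ [4, 5]. We use the term *CEDM dominance* for any case with $|K_2|\ge0.41|w|$ and negligible $\bar\theta_{\rm UV}$ (negligible $\bar\theta$ if there is no axion). This covers both the gluon and the quark CEDM scenarios of [4].

Let every coefficient in (2.3) vary over its quoted range, and let $|\eta_0|\le3$. Then

$$
\bar\theta\ \text{dominance:}\qquad \left|\frac{\bar g_0}{\bar g_1^{\rm eff}}\right|\ge\frac{14.0}{7.4}>1.8, \tag{2.5}
$$

$$
\text{CEDM dominance:}\qquad \left|\frac{\bar g_0}{\bar g_1^{\rm eff}}\right|\le\frac{0.020\times0.41+0.027}{0.064\times0.41-0.0041}<1.6 . \tag{2.6}
$$

The bound (2.6) decreases as $|K_2/w|$ grows. At central values with $\eta_0=0$, the two ratios are 3.2 and 0.16.

A measurement of $\bar g_0$ would thus settle the question. The helion does not provide one. Its isoscalar part is proportional to $0.11\bar g_0-(0.04C_1-0.09C_2)\,{\rm fm}^{-3}$ [10], so the apparent $\bar g_0$ is shifted by

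$$
(0.068\,\eta_2-0.030\,\eta_1)\,w\,{\rm GeV}^2 . \tag{2.7}
$$

For $r=0.41$, the natural choice $\eta_2=-\eta_1\simeq1.2$ already reproduces the $\bar\theta$ value of the ratio. The triton depends on the same isoscalar combination and does not help.

## 3 CP-odd nuclear forces of long and short range

### 3.1 The potential

We write the CP-odd potential in the form used in [9]:

$$
\begin{aligned}
V=\frac1{2m_N}\sum_{i<j}\Big\{&\boldsymbol\sigma^-_{ij}\cdot\nabla\Big[\vec\tau_i\cdot\vec\tau_j\,(G_0y_\pi-G_\rho y_\rho)-G_\omega y_\omega-\tau^+_{ij}G_vy_\rho\Big]\\
&+(\tau_i^3\boldsymbol\sigma_i-\tau_j^3\boldsymbol\sigma_j)\cdot\nabla\,G_1y_\pi\Big\}.
\end{aligned}\tag{3.1}
$$

Here $y_X=e^{-m_Xr}/4\pi r$, $\boldsymbol\sigma^-_{ij}=\boldsymbol\sigma_i-\boldsymbol\sigma_j$ and $\tau_{ij}^\pm=\tau_i^3\pm\tau_j^3$. The heavy Yukawa functions serve only as regulated delta functions. Matching to (2.1) gives

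$$
G_0=g_{\pi N}\bar g_0,\quad G_1=g_{\pi N}\bar g_1^{\rm eff},\quad G_\rho=-m_Nm_\rho^2C_2,\quad G_\omega=-m_Nm_\omega^2C_1, \tag{3.2}
$$

with $g_{\pi N}=g_Am_N/f_\pi=12.9$.

There are exactly two isoscalar S–P contact operators, for ${}^1S_0$–${}^3P_0$ and ${}^3S_1$–${}^1P_1$ mixing. The $G_\rho$ and $G_\omega$ terms span them. At leading order, a change of regulator therefore only changes the basis of this space.

Renormalization requires two ${}^1S_0$–${}^3P_0$ counterterms [7]. The isoscalar one lies in this space, and the isovector one is $G_v$. The coupling $G_v$ is absent from [4]. The deuteron needs no counterterm [7].

### 3.2 A solvable limit

Consider a general isoscalar force

$$
V=\sum_{i<j}\boldsymbol\sigma_{ij}^-\cdot\nabla\big[f_1(r_{ij})+\vec\tau_i\cdot\vec\tau_jf_2(r_{ij})\big]
$$

and the intrinsic dipole operator $D=\frac e2\sum_i\tau_i^3(z_i-z_{\rm cm})$. In this subsection only, we make three assumptions:

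1. The strong Hamiltonian $H$ has local forces independent of spin and isospin, and hence Wigner's SU(4) symmetry.
2. The ground state belongs to the ${\bf 4}$ or $\bar{\bf 4}$ representation.
3. The state $D|0\rangle$ has a sharp excitation energy $\omega$.

The third is the Goldhaber-Teller idealization [12]. Wigner symmetry was applied to three-nucleon EDMs in [13]. We now show that under these assumptions *the polarization EDM depends only on $f_2-f_1$*.

By the first assumption, $[H,D]=-ie\Pi/2m_N$, where $\Pi=\sum_i\tau_i^3(p_{iz}-P_z/A)$. The third then gives $D|0\rangle=-ie\Pi|0\rangle/2m_N\omega$. First-order perturbation theory in $V$ yields

$$
d^{\rm pol}=-\frac1\omega\langle DV+VD\rangle=-\frac{ie}{2m_N\omega^2}\langle[\Pi,V]\rangle . \tag{3.3}
$$

For a given pair, only the part $\tau^-p_z$ of $\Pi$ fails to commute with $V$, where $\boldsymbol p$ is the relative momentum. We use

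$$
\{\tau^-,\vec\tau_1\cdot\vec\tau_2\}=-2\tau^-,\qquad[\tau^-,\vec\tau_1\cdot\vec\tau_2]=-4i(\vec\tau_1\times\vec\tau_2)_3
$$

to obtain

$$
[\Pi,V_{12}]=i\tau^-\sigma_k^-\,\partial_k\partial_z(f_2-f_1)-2iX_k\{p_z,\partial_kf_2\},\qquad X_k=(\vec\tau_1\times\vec\tau_2)_3\,\sigma_k^- . \tag{3.4}
$$

The last term has no ground-state matrix element. To see this, note that the matrix element is a $4\times4$ matrix, linear in $X_k$ and covariant under SU(4). Invariant tensors with three upper and three lower indices are sums of products of Kronecker deltas. Each product contracts at least one upper index of $X_k$ with one of its lower indices.

If the two indices belong to the same nucleon, the result contains ${\rm tr}\,\tau^a=0$. If they belong to different nucleons, it contains $\sigma_k-\sigma_k=0$. Hence

$$
d^{\rm pol}=\frac{e}{2m_N\omega^2}\Big\langle\sum_{i<j}\tau^-_{ij}\,\sigma^-_{ij,k}\,\partial_k\partial_z(f_2-f_1)\Big\rangle . \tag{3.5}
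$$

This holds for any spatial correlations compatible with the three assumptions. Only $C_2-C_1$ enters, so two nuclei suffice to remove both couplings.

### 3.3 An exact cancellation between ³He and ¹⁵N

The assumptions hold exactly for a closed shell with one hole and harmonic pair forces. In that model $D$ changes the number of oscillator quanta by one, and the Pauli principle forbids lowering it. The operator in (3.5) is translation invariant, so it can be evaluated in an oscillator Slater determinant with length $b=(m_N\omega)^{-1/2}$.

The exchange term vanishes by the same contraction $\sigma_k-\sigma_k=0$. The direct term gives

$$
d^{\rm pol}=-\frac{e\,\tau}{6m_N\omega^2}\int\frac{d^3q}{(2\pi)^3}\,q^2\,\tilde f(q)\,\tilde\rho_c(q)\,F(q),\qquad f=f_2-f_1 . \tag{3.6}
$$

Here $\tau=+1$ for an odd proton and $-1$ for an odd neutron, and $\rho_c$ is the closed-shell density. The function $F$ is defined from the spin density $\boldsymbol s$ of the odd orbital by $\hat{\boldsymbol q}\cdot\tilde{\boldsymbol s}=\hat q_zF$.

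Put $t=qb$. The helion is an $s_{1/2}$ neutron hole in ⁴He, so

$$
\tilde\rho_c=4e^{-t^2/4},\qquad F=e^{-t^2/4}.
$$

The nucleus ¹⁵N is a $p_{1/2}$ proton hole in ¹⁶O, with

$$
s_k=\frac{2}{3b^2}\,(2r_kz-r^2\delta_{kz})\,\frac{e^{-r^2/b^2}}{(\pi b^2)^{3/2}} .
$$

Fourier transformation gives

$$
\tilde\rho_c=16\Big(1-\frac{t^2}8\Big)e^{-t^2/4},\qquad F=-\frac13\Big(1+\frac{t^2}2\Big)e^{-t^2/4}.
$$

The radii of both nuclei correspond to $b\simeq1.7$ fm, so we take $b$ to be common.

Let $\langle\cdots\rangle_t$ denote the normalized average with weight $t^2e^{-t^2/2}$, and let ${\cal N}=2em_N/[3(2\pi)^{3/2}b]$. Then

$$
d^{\rm pol}_{\rm He}={\cal N}\langle t^2\tilde f\rangle_t,\qquad d^{\rm pol}_{\rm N}=\frac{\cal N}{12}\big\langle t^2(16+6t^2-t^4)\tilde f\big\rangle_t ,
$$

and therefore

$$
d^{\rm pol}_{\rm N}-\frac{11}{12}\,d^{\rm pol}_{\rm He}=\frac{\cal N}{12}\big\langle t^2(5+6t^2-t^4)\,\tilde f\big\rangle_t . \tag{3.7}
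$$

The moments $\langle t^2\rangle_t$, $\langle t^4\rangle_t$ and $\langle t^6\rangle_t$ are 3, 15 and 105. A contact force has constant $\tilde f$ and gives $15+90-105=0$. *Both $C_1$ and $C_2$ cancel exactly in (3.7).*

Pion exchange does not cancel. The polynomial $5+6t^2-t^4$ changes sign once, at some $t_0$, from positive to negative. We may subtract the constant $\tilde f(t_0)$ without changing (3.7). For any strictly decreasing $\tilde f$, the integrand is then positive almost everywhere.

To find the size of the remainder, set $x=m_\pi b=1.19$ and $I_n=\langle t^{2n}/(t^2+x^2)\rangle_t$. These satisfy

$$
I_0=1-x\sqrt{\pi/2}\,e^{x^2/2}\,{\rm erfc}(x/\sqrt2),\qquad I_n=\langle t^{2n-2}\rangle_t-x^2I_{n-1}.
$$

We find $I_1=0.587$, $I_2=2.168$ and $I_3=11.93$. The surviving fraction of the ¹⁵N pion-exchange EDM is

$$
\frac{5I_1+6I_2-I_3}{16I_1+6I_2-I_3}=0.38 . \tag{3.8}
$$

We can test this against the independent ab initio results in Table 1. Applying the same weight $11/12$, the surviving fractions are

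$$
G_0:\ 0.34,\qquad G_\rho:\ -0.09,\qquad G_\omega:\ 0.01 . \tag{3.9}
$$

The cancellation thus persists with realistic forces, with no adjustment of the weight. The oscillator model overestimates the absolute EDMs by about a factor of three, and we do not use it for the numerical results below.

## 4 Nuclear EDMs and the origin of the axion vacuum value

### 4.1 Eliminating the contact couplings

At leading order, the EDM of a nucleus $A$ is

$$
d_A=p_Ad_p+n_Ad_n+\big(a^1_AG_1+a^0_AG_0+a^\rho_AG_\rho+a^\omega_AG_\omega+a^v_AG_v\big)\times10^{-3}\,e\,{\rm fm}. \tag{4.1}
$$

| | $p_A$ | $n_A$ | $a^1_A$ | $a^0_A$ | $a^\rho_A$ | $a^\omega_A$ | $a^v_A$ |
|---|---|---|---|---|---|---|---|
| ³He | −0.031 | 0.905 | 11 | 7.3 | −0.62 | 0.42 | −0.80 |
| ⁷Li | 0.930 | 0.018 | 10.6 | −9.6 | 1.31 | −0.72 | −0.45 |
| ⁹Be | 0.018 | 0.720 | 11.6 | 0.7 | 0.19 | 0.46 | −0.35 |
| ¹¹B | 0.444 | 0.050 | 12.7 | −7.0 | 0.39 | −0.16 | −0.81 |
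| ¹³C | −0.098 | −0.282 | −8.4 | −5.8 | 0.16 | 0.04 | 0.48 |
| ¹⁵N | −0.296 | 0.008 | −9.5 | 10.2 | −0.52 | 0.39 | 0.36 |

*Table 1. No-core shell model coefficients from Table I of [9], where the uncertainty is estimated at about 30%. The column $a^v$ is the sum of the $\bar G^1_\rho$ and $\bar G^1_\omega$ columns of that table.*

We use ⁷Li, ⁹Be, ¹¹B and ¹³C. They were computed with the same Hamiltonian, and they allow $G_v$ to be removed as well.

Let $M$ be the $4\times4$ matrix with these rows and the columns $(a^0,a^\rho,a^\omega,a^v)$. The first row of $M^{-1}$, given in appendix A, annihilates all three contact columns. Applying it to (4.1) and eliminating $G_1$ with (2.2), we obtain

$$
\boxed{\;\bar g_0\,e\,{\rm fm}=2.99\,d_{\rm Li}+2.68\,d_{\rm Be}-7.86\,d_{\rm B}-8.50\,d_{\rm C}-2.47\,d_D+2.15\,d_p-1.67\,d_n\;} \tag{4.2}
$$

This relation contains no contact coupling and no QCD matrix element of the CP-odd source. It also avoids the cutoff dependence found in [7]. That dependence shifts $a^0$ and $a^1$ by multiples of the contact columns, which (4.2) annihilates.

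### 4.2 Discriminating the gluon CEDM from $\bar\theta$

The true nuclear coefficients differ from Table 1, so we must check that the elimination is not an accident of the central values. Suppose that each true entry of $M$ differs from the tabulated one by at most a fraction $\delta$, with arbitrary correlations. Appendix A proves two statements:

- For the interactions (2.1) of [4], where $G_v=0$, the $3\times3$ matrix for ⁷Li, ⁹Be and ¹³C is invertible whenever $\delta\le0.35$.
- With $G_v$ included, the full matrix $M$ is invertible whenever $\delta\le0.20$.

Our main result follows.

*Assume (2.2), (4.1) and the applicable bound on $\delta$. Let the coefficients in (2.3) lie anywhere in their quoted ranges, with $|\eta_0|\le3$. Then no nonzero set of these EDMs can arise both from $\bar\theta$ dominance and from CEDM dominance. This holds with or without the PQ mechanism, and for all values of the contact couplings and the nucleon EDMs in either scenario.*

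To prove it, suppose that two sets of couplings give the same EDMs. They share $d_n$ and $d_p$. By (2.2) they also share $\bar g_1^{\rm eff}$. Subtracting the two versions of (4.1), the true matrix annihilates the difference of the remaining couplings. Since that matrix is invertible, the two sets share $\bar g_0$. This contradicts (2.5) and (2.6).

The condition on $\eta_0$ comes from placing every other input at its least favorable value. At central values, imitating $\bar\theta$ would need $\eta_0\simeq13$.

The same measurement gives a second test, which does not rely on the RG-induced quark CEDM. Ref. [5] gives $d_n=0.77\times10^{-16}\bar\theta\,e$ cm and $d_n=20\,w\,e$ MeV. The ratio $\bar g_0\,e\,{\rm fm}/d_n$ is then about 20 for $\bar\theta$ and $2.3\,\eta_0$ for $w$. The latter vanishes linearly in the chiral limit.

### 4.3 The axion vacuum value with several sources

We now let $\bar\theta_{\rm UV}$, $K_2$ and $w$ be present together in any proportion. Quark EDMs may also be present, since at this order they affect only $d_n$ and $d_p$. Define

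$$
\hat\theta\equiv67\,\big(\bar g_0+0.15\,\bar g_1^{\rm eff}\big), \tag{4.3}
$$

which (2.2) and (4.2) express entirely in terms of EDMs. Inserting (2.3) gives

$$
\hat\theta=(1.00\pm0.11)\,\bar\theta_{\rm UV}+\big[(0.05\pm0.45)K_2+0.6\,\eta_0w\big]\,{\rm GeV}^2 . \tag{4.4}
$$

For $|K_2|\ge0.41|w|$ and $\eta_0={\cal O}(1)$, the bracket is no larger in order of magnitude than $\bar\theta_{\rm BSM}\simeq1.2K_2\,{\rm GeV}^2$. The hadronic uncertainties thus allow $\bar\theta_{\rm UV}$ to be resolved down to roughly the CEDM-induced vacuum value.

Using the helion instead would add $(4.5\eta_2-2.0\eta_1)\,w\,{\rm GeV}^2$ to (4.4). For the gluon CEDM, this can exceed $\bar\theta_{\rm BSM}$ by an order of magnitude even for natural $\eta_{1,2}$.

### 4.4 Present uncertainties

Section 4.2 shows that the two scenarios predict different EDMs. How well they can be separated today depends on the errors in the weights of (4.2). We estimate this by giving each entry of Table 1 an independent relative error $\delta$ and propagating linearly:

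$$
\begin{aligned}
\frac{\sigma^2(\bar g_0)}{\delta^2}={}&(1.02\,\bar g_0)^2+(1.68\,\bar g_1^{\rm eff})^2+\Big(\frac{0.21\,C_1}{{\rm fm}^3}\Big)^2+\Big(\frac{0.38\,C_2}{{\rm fm}^3}\Big)^2\\
&+(0.008\,G_v)^2+\Big(\frac{4.5\,d_p}{e\,{\rm fm}}\Big)^2+\Big(\frac{3.1\,d_n}{e\,{\rm fm}}\Big)^2 .
\end{aligned}\tag{4.5}
$$

At $\delta=0.3$, the residual sensitivities to $C_1$ and $C_2$ are 0.06 and 0.11 fm⁻³. For the helion in the same table they are 0.33 and 0.48 fm⁻³. The contamination is already four to five times smaller, and it decreases in proportion to $\delta$.

As a test variable we take $T=\bar g_0+1.2\,\bar g_1^{\rm eff}$, with the overall sign chosen so that $\bar g_1^{\rm eff}<0$. We use the nucleon EDMs of [5], set $r=0.41$, give each $\eta_i$ unit size, and neglect $G_v$ and $C_{1,2}(\bar\theta)$. Adding hadronic and nuclear errors in quadrature gives:

| | $10^3\,T/\bar\theta$ for $\bar\theta$ dominance | $T/\lvert\bar g_1^{\rm eff}\rvert$ for the gluon CEDM |
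|---|---|---|
| $\delta=0.3$ | $9.8\pm6.7$ | $-1.04\pm0.65$ |
| $\delta=0.1$ | $9.8\pm3.9$ | $-1.04\pm0.31$ |

The two scenarios lie on opposite sides of $T=0$ for every choice of the signs of $C_{1,2}$. With present nuclear theory, each is only about 1.5 standard deviations from that line. Matrix elements accurate to 10% would raise this to 2.5 and 3.4. For the gluon CEDM, the nuclear errors also add about $5\delta\,|w|\,{\rm GeV}^2$ to the uncertainty of $\hat\theta$.

This error model may be optimistic for the smallest entries of Table 1. We have also omitted two-body EDM operators, higher-derivative contact terms and the three-nucleon force from $\Delta_\pi$.

An isotensor pion-nucleon coupling would enter (4.2) as $5\bar g_2$, using the corresponding coefficients of [9]. Its electromagnetic NDA value for the gluon CEDM, $(\alpha/4\pi)(4\pi f_\pi)^2w$, is equivalent to a shift of $\eta_0$ by about 0.5.

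## 5 A BSM example

Consider the vector-like quark with a singlet scalar studied in [4]. Without singlet-Higgs mixing, its dominant CP-odd operator is the gluon CEDM. This is the case that remained ambiguous.

Take $\Lambda=1$ TeV and $d_n=10^{-26}\,e$ cm, so that $w\simeq2.5\times10^{-11}\,{\rm GeV}^{-2}$. Equation (2.3) gives

$$
\bar g_1^{\rm eff}\simeq-1.0\times10^{-12},\qquad\bar g_0\simeq(0.15+0.23\,\eta_0)\times10^{-12}.
$$

The same $\bar g_1^{\rm eff}$ produced by $\bar\theta_{\rm UV}$ would imply $\bar g_0\simeq3.2\times10^{-12}$.

The weights in (4.2) have Euclidean norm 13. Measuring each EDM to $2\times10^{-27}\,e$ cm would therefore give an experimental error of $0.3\times10^{-12}$ on $\bar g_0$, a tenth of the difference between the two predictions. The p-shell measurements would require an extension of the storage-ring program beyond the proton, deuteron and helion.

## 6 Conclusions

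The four-nucleon couplings generated by the gluon CEDM do not have to be calculated in order to distinguish it from the QCD θ-term. Different nuclei weight long- and short-range CP-odd forces differently. In the oscillator limit this leads to the exact cancellation (3.7), which ab initio results reproduce to within 10%.

For real nuclei, (4.2) isolates $\bar g_0$ from all leading-order contact interactions. It separates $\bar\theta$ dominance from CEDM dominance for arbitrary contact couplings. Through (4.3), it also probes the PQ quality when the sources are mixed.

The result is not free of all hadronic input. It uses the existing estimates (2.3), the relation $\tilde d_q\propto m_q$, and a bound on the chirally suppressed coupling $\bar g_0(w)$. Its present statistical power is modest. However, the unknown two-nucleon QCD matrix elements have been replaced by p-shell structure calculations, which already exist and can be systematically improved.

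## Appendix A: Invertibility of the nuclear response

**Three nuclei.** Label ⁷Li, ⁹Be and ¹³C by their mass numbers. The determinant of the columns $(a^0,a^\rho,a^\omega)$ is

$$
a^\omega_9\big(a^\rho_7a^0_{13}-a^0_7a^\rho_{13}\big)+a^0_7a^\rho_9a^\omega_{13}-a^\rho_7a^0_9a^\omega_{13}+a^\omega_7a^0_9a^\rho_{13}-a^\omega_7a^\rho_9a^0_{13}. \tag{A.1}
$$

For $\delta<1$ no entry changes sign, and each of the last four terms is negative. The first term is negative if $|a^\rho_7a^0_{13}|>|a^0_7a^\rho_{13}|$. The ratio of these two products is 4.95 at the central values. For $\delta\le0.35$ it is at least $4.95\,(0.65/1.35)^2>1.1$. The determinant therefore never vanishes.

**Four nuclei.** With columns ordered as ⁷Li, ⁹Be, ¹¹B, ¹³C,

$$
M^{-1}=\begin{pmatrix}
0.03856&0.03463&-0.10139&-0.10969\\
0.937&1.105&-1.072&-0.124\\
-0.309&1.601&-0.059&0.777\\
0.179&-0.083&-0.863&0.735
\end{pmatrix}. \tag{A.2}
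$$

We apply the standard regularity criterion for interval matrices [14], with absolute values and inequalities understood entry by entry. For $z=(1,\,13.3,\,7.25,\,6.57)^T$,

$$
|M|z=(35.20,\,8.86,\,18.67,\,11.37)^T,
$$

$$
|M^{-1}||M|z=(4.80,\,64.2,\,35.0,\,31.5)^T\le4.85\,z .
$$

Let $|E|\le\delta|M|$. In the norm $\|u\|=\max_k|u_k|/z_k$, it follows that $\|M^{-1}E\|\le4.85\,\delta$. This is less than one for $\delta\le0.20$, so $M+E=M(1+M^{-1}E)$ is invertible.
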